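\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Bl}{Bl}
\DeclareMathOperator{\Res}{Res}

\title[]{Enriques surfaces and fundamental groups over small rings of integers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In contrast to Schr\"oer's theorem over $\ZZ$, we show that there is a smooth projective family of Enriques surfaces over the integers of $\QQ(\sqrt{-7})$, a ring that carries no non-zero Abelian scheme. Its K3 cover is \'etale, and this is impossible over a number field of smaller discriminant. We deduce that every finite $2$-group is the geometric fundamental group of a smooth projective scheme over this ring, and we prove the same for all imaginary quadratic fields in which $2$ splits.
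\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
In \cite{Fon85} and \cite{Abr88}, Fontaine and Abrashkin answered a question of Shafarevich by proving that there is no non-zero Abelian scheme over $\ZZ$. Their results extend to the integers of a few small number fields, and Abrashkin's list includes $\QQ(\sqrt{-7})$. This leads to the problem of finding the smooth projective schemes over such rings (see \cite[pp.~242--243]{Maz86} and the survey \cite{BMP26}). Their fibers have $b_1=0$, and it is natural to ask whether they have to be simply connected.

Enriques surfaces are the first test case. Schr\"oer \cite{Sch23} proved that there is no family of them over $\ZZ$. In the other direction, families of Enriques and K3 surfaces over larger rings of integers were constructed by Sch\"utt \cite{Schu19} and Schr\"oer \cite{Sch25} (see also \cite{GH24}), the quadratic fields in \cite{Sch25} having discriminants $28$, $41$ and $65$. We show that the absence of Abelian schemes excludes neither Enriques surfaces nor large finite fundamental groups:

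\begin{theorem}\label{thm: main}
Let $F$ be a number field that satisfies one of the following conditions:
\begin{enumerate}
\item Every prime of $F$ above $7$ has even ramification index.
\item $F$ contains an imaginary quadratic field in which $2$ splits.
\end{enumerate}
Then, for every finite $2$-group $G$, there is a smooth projective $\cO_F$-scheme whose geometric fibers are connected with \'etale fundamental group $G$.

In Case (1), there is moreover a smooth projective family of Enriques surfaces over $\cO_F$ with an \'etale double cover that is a family of K3 surfaces.
\end{theorem}

Condition (2) holds, for instance, for $\QQ(\sqrt{-\ell})$ whenever $\ell\equiv 7 \bmod 8$. For $\ell=7$, both conditions hold, and we obtain:

\begin{corollary}\label{cor: main}
There is a smooth projective family of Enriques surfaces over $\ZZ[\frac{1+\sqrt{-7}}{2}]$, and every finite $2$-group is the geometric fundamental group of a smooth projective scheme over this ring.
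\end{corollary}

Together with Abrashkin's vanishing theorem for Hodge numbers, this determines how far Minkowski's theorem extends to families of surfaces. We write $d_F$ for the discriminant of $F$.

\begin{proposition}\label{prop: sharp}
Consider the number fields $F$ for which some smooth proper family of surfaces over $\cO_F$ has a finite \'etale cover that is not pulled back from $\Spec \cO_F$. Among them, the minimum of $|d_F|$ is $7$.
\end{proposition}

We do not decide whether a smooth projective scheme over $\ZZ$ itself can have fibers that are not simply connected. Also, Proposition \ref{prop: sharp} says nothing about families of Enriques surfaces whose K3 cover becomes inseparable in characteristic $2$.

Our K3 surfaces are Kummer surfaces of products $E\times E$, where $E$ has good reduction at each prime only after a quadratic twist that depends on the prime. The arithmetic of such curves, and the condition on units in Corollary \ref{cor: units}, go back to Setzer \cite{Set81} and Comalada \cite{Com90} (see also \cite{BB13}). The invariance of Kummer surfaces under quadratic twists and the two-step resolution in characteristic $2$ that we use appear in the work of Lazda--Skorobogatov \cite{LS23}. We work with one integral equation that needs no choice of twist and on which the freeness of the Enriques involution is visible at all primes. Explicit cases are given in Section \ref{sec: examples}.

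\section{Preliminaries}
We use the following conventions:

\begin{itemize}
\item $R$ denotes a Dedekind domain of characteristic $0$ and $\Spec k\to\Spec R$ a geometric point.
\item A family of surfaces is a flat $R$-scheme whose geometric fibers are connected surfaces.
\item A node is a hypersurface singularity of a surface whose projectivized tangent cone is a smooth conic.
\item An action of a finite group is free if no non-trivial element fixes a geometric point.
\end{itemize}
For K3 and Enriques surfaces in arbitrary characteristic, we refer to \cite{BM77, BM76}.

Let $\mathcal{L}$ be a line bundle on a scheme $B$, and let $\alpha\in H^0(B,\mathcal{L})$ and $\beta\in H^0(B,\mathcal{L}^{\otimes 2})$. The equation
\begin{equation}\label{eq: double}\tag{D}
w^2-\alpha w=\beta
\end{equation}
defines a finite flat double cover $\pi\colon B'\to B$ in the total space of $\mathcal{L}$. It has the following properties:
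\begin{itemize}
\item $\pi_*\cO_{B'}\cong\cO_B\oplus\mathcal{L}^{-1}$ and $\omega_{B'/B}\cong\pi^*\mathcal{L}$;
\item $w\mapsto\alpha-w$ is an involution of $B'$ over $B$;
\item where the discriminant $\alpha^2+4\beta$ does not vanish, this involution makes $\pi$ a $\ZZ/2\ZZ$-torsor.
\end{itemize}

Singularities will be resolved by blowing up sections, as in \cite{LS23}:

\begin{lemma}\label{lem: blowup}
Let $P$ be a smooth $R$-scheme of relative dimension $3$, let $Z\subseteq P$ be a relative effective Cartier divisor, and let $p$ be a section of $Z$ such that every $Z_k$ has multiplicity $2$ at $p$. Let $Z'=\Bl_pZ$. Then:
\begin{enumerate}
\item $Z'$ is a relative effective Cartier divisor in $\Bl_pP$ and $Z'_k=\Bl_pZ_k$.
\item $\omega_{Z'_k}$ is the pullback of $\omega_{Z_k}$.
\item If $p$ is a node of $Z_k$, then $Z'_k$ is smooth along the exceptional curve.
\end{enumerate}
\end{lemma}

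\begin{proof}
Let $I$ be the ideal of $p$ in $P$ and let $g$ be a local equation of $Z$. The class of $g$ in the locally free $R$-module $I/I^2$ vanishes generically, so $g\in I^2$. Its class in $I^2/I^3$ is non-zero on every fiber. Thus, if $x$ is a local equation of the exceptional divisor of $\Bl_pP$, then $g/x^2$ defines the strict transform of $Z$, and its restriction to a fiber defines the strict transform of $Z_k$. This proves (1). Since the exceptional divisor has discrepancy $2$ over $P_k$, Claim (2) follows by adjunction. In the situation of (3), the exceptional curve is a smooth Cartier divisor on $Z'_k$.
\end{proof}

The following result is needed only for Proposition \ref{prop: sharp}. It is due to Abrashkin \cite{Abr90} and, over $\QQ$, also to Fontaine \cite{Fon93} (see \cite[Section 2.2]{BMP26}):

\begin{theorem}\label{thm: Abrashkin}
Let $F$ be one of $\QQ$, $\QQ(\sqrt{-3})$, $\QQ(\sqrt{-1})$, $\QQ(\sqrt5)$, and let $X$ be a smooth proper $\cO_F$-scheme. Then, $h^{i,j}(X_F)=0$ for $i\neq j$ and $i+j\leq2$.
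\end{theorem}

\section{A family of rational surfaces}
In this section, we fix $b,c\in R$ such that
\begin{equation}\label{eq: units}\tag{U}
c\in R^\times\quad\text{and}\quad b^2-64c\in R^\times .
\end{equation}
In particular, $b$ is invertible at all primes above $2$. On $\PP^1_R$ with coordinates $[s:u]$, consider the divisors
$$
D=V\big(u(4s+bu)\big)\quad\text{and}\quad D'=V(s^2-4cu^2).
$$
The divisor $D$ is the union of the sections $\infty=[1:0]$ and $o=[-b:4]$, which meet exactly in characteristic $2$. The form $s^2-4cu^2$ takes the values $1$ and $b^2-64c$ on these sections. Therefore,
\begin{equation}\label{eq: disjoint}
D\cap D'=\emptyset .
\end{equation}

Let $Q=\PP^1_R\times\PP^1_R$, with coordinates $[s_1:u_1]$ and $[s_2:u_2]$. Let $W\to Q$ be the double cover \eqref{eq: double} with $\mathcal{L}=\cO(1,1)$ given by
\begin{equation}\label{eq: W}
w^2-bu_1u_2w=u_1u_2\big(b(s_1u_2+s_2u_1)+4s_1s_2\big),
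\end{equation}
and let $\sigma$ be its involution. The discriminant is computed by the identity
\begin{equation}\label{eq: disc}
(2w-bu_1u_2)^2=u_1(4s_1+bu_1)\cdot u_2(4s_2+bu_2).
\end{equation}

\begin{lemma}\label{lem: projections}
The cover $W\to Q$ is a $\ZZ/2\ZZ$-torsor over $(\PP^1\setminus D)\times(\PP^1\setminus D)$, and both projections $W\to\PP^1$ are smooth over $\PP^1\setminus D$.
\end{lemma}

\begin{proof}
The first claim follows from \eqref{eq: disc}. The projections are flat, so by symmetry it suffices to check the fiber of the first projection over a geometric point $[s_1:1]$ with $e=4s_1+b\neq0$. This fiber is the plane conic
$$
w^2-bu_2w-bs_1u_2^2-es_2u_2=0 .
$$
At a singular point, the derivative with respect to $s_2$ gives $u_2=0$. The equation then gives $w=0$, and the derivative with respect to $u_2$ gives $s_2=0$. Hence, the conic is smooth.
\end{proof}

\begin{proposition}\label{prop: resolution}
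There is a smooth projective $R$-scheme $S$ and a morphism $\rho\colon S\to W$ with the following properties:
\begin{enumerate}
\item $\rho$ is an isomorphism away from the preimage of $D\times D$, and $\sigma$ lifts to $S$.
\item For every $k$, the morphism $\rho_k\colon S_k\to W_k$ is birational, $\omega_{S_k}\cong\rho_k^*\omega_{W_k}$, and $R\rho_{k*}\cO_{S_k}\cong\cO_{W_k}$.
\end{enumerate}
\end{proposition}

\begin{proof}
By Lemma \ref{lem: projections}, the singular points of $W_k$ lie over $D\times D$. Over the four sections of $D\times D$, there are sections $p_{\infty\infty},p_{o\infty},p_{\infty o},p_{oo}$ of $W$, determined by $2w=bu_1u_2$. They are fixed by $\sigma$. We distinguish two cases.
\smallskip

Case ${\rm char}(k)\neq2$: By \eqref{eq: disc}, the singularities of $W_k$ are four distinct nodes, one on each section.
\smallskip

Case ${\rm char}(k)=2$: There is a single point of $W_k$ over $D\times D$. We may localize $R$ so that $b$ is a unit. In the chart $s_1=s_2=1$, Equation \eqref{eq: W} reads
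$$
w^2-bu_1u_2w=u_1u_2\big(b(u_1+u_2)+4\big),
$$
and $p_{\infty\infty}$ is the origin. The leading form is $w^2-4u_1u_2$, so $W_k$ has multiplicity $2$ there, and the blow-up of $p_{\infty\infty}$ is covered by the $u_1$-chart and the $u_2$-chart. In the former, we put $(u_1,u_2,w)=(x,xy,xz)$ and obtain
$$
z^2-bxyz=y\big(bx(1+y)+4\big).
$$
Over $k$, this becomes
$$
z^2+bxyz+bxy(1+y)=0 .
$$
Along the exceptional curve $x=z=0$, the derivatives with respect to $y$ and $z$ vanish, and the derivative with respect to $x$ is $by(1+y)$. So, the singular points are given by $y=0$ and $y=1$. Their tangent cones are
$$
z^2+bxy=0\quad\text{and}\quad z^2+bx\big(z+(y-1)\big)=0,
$$
hence both are nodes. By symmetry, the remaining point of the exceptional curve, which lies in the $u_2$-chart, is a third node.

The strict transforms of $p_{o\infty}$ and $p_{oo}$ are the sections
$$
(x,y,z)=(-4/b,\,0,\,0)\quad\text{and}\quad(x,y,z)=(-4/b,\,1,\,-2).
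$$
They pass through the first and the second node, respectively. By symmetry, the strict transform of $p_{\infty o}$ passes through the third.
\smallskip

Thus, Lemma \ref{lem: blowup} applies to $p_{\infty\infty}$. On $\Bl_{p_{\infty\infty}}W$, the strict transforms of the other three sections are disjoint, and they meet every geometric fiber in three nodes, which are its only singular points. Let $S$ be the blow-up of these three sections. By Lemma \ref{lem: blowup}, $S$ is flat over $R$ with smooth fibers and $\rho_k$ is a crepant resolution. All centers are $\sigma$-invariant, so (1) holds.

Finally, $W_k$ is normal, since it has isolated hypersurface singularities. As $\rho_k$ is crepant, all its exceptional curves are $(-2)$-curves. Hence, the singularities of $W_k$ are rational by \cite[Theorem 3]{Art66}, which gives the last claim in (2).
\end{proof}

\section{Families of K3 and Enriques surfaces}
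We keep the notation of the previous section. Let $\varphi\colon C\to\PP^1_R$ be the double cover \eqref{eq: double} with $\mathcal{L}=\cO(1)$ given by
$$
t^2-st=-cu^2,
$$
and let $\tau$ be its involution. Since $c$ is a unit, $C$ is a smooth conic over $R$. The discriminant of $\varphi$ cuts out $D'$. In the chart $u=1$, we have $s=t+c/t$ and $\tau(t)=c/t$. Define
$$
Y_{b,c}=S\times_Q(C\times C)\quad\text{and}\quad\iota=(\sigma,\tau,\tau).
$$

\begin{theorem}\label{thm: construction}
Assume that $b,c\in R$ satisfy \eqref{eq: units}. Then, $Y_{b,c}$ is a smooth projective family of K3 surfaces over $R$ on which $\iota$ acts freely. The quotient $X_{b,c}=Y_{b,c}/\iota$ is a smooth projective family of Enriques surfaces.
\end{theorem}

\begin{proof}
Write $Y=Y_{b,c}$. It is finite over $S$, hence projective. We check smoothness at a point of $Y$ with image $(x_1,x_2)\in Q$. Up to symmetry, there are two cases.
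\smallskip

Case $x_2\notin D'$: The second factor of $C\times C\to Q$ is \'etale over $x_2$, so it suffices to treat $S\times_{\PP^1}C$, formed with respect to the first projection. If $x_1\notin D'$, this scheme is \'etale over $S$ at our point. If $x_1\in D'$, then $x_1\notin D$ by \eqref{eq: disjoint}, so it is smooth over $C$ at our point by Lemma \ref{lem: projections} and Proposition \ref{prop: resolution} (1).
\smallskip

Case $x_1,x_2\in D'$: By \eqref{eq: disjoint} and Lemma \ref{lem: projections}, the morphism $S\to Q$ is a $\ZZ/2\ZZ$-torsor near $(x_1,x_2)$. Hence, $Y$ is \'etale over $C\times C$ at our point.
\smallskip

So, $Y$ is smooth over $R$. A geometric fixed point of $\iota$ would lie over $D'\times D'$, because $\tau$ has no fixed points elsewhere. But we have just seen that $\sigma$ has no fixed points over $D'\times D'$. Therefore, $\iota$ acts freely.

Next, we compute the invariants of $Y_k$. By \eqref{eq: double} and Proposition \ref{prop: resolution} (2), the sheaf $\omega_{S_k}$ is the pullback of $\cO(-1,-1)$, while $\omega_{Y_k/S_k}$ is the pullback of $\cO(1,1)$. Thus, $\omega_{Y_k}\cong\cO_{Y_k}$. By Proposition \ref{prop: resolution} (2) and the projection formula, the derived pushforward of $\cO_{Y_k}$ to $Q_k$ is
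$$
\big(\cO\oplus\cO(-1,-1)\big)\otimes\big(\cO\oplus\cO(-1,0)\big)\otimes\big(\cO\oplus\cO(0,-1)\big).
$$
Apart from one copy of $\cO$ and one copy of $\cO(-2,-2)$, every summand has degree $-1$ on one of the factors and so has no cohomology. Hence, $h^0(\cO_{Y_k})=1$ and $h^1(\cO_{Y_k})=0$, and $Y_k$ is a K3 surface.

Since $\iota$ is free, $Y\to X_{b,c}$ is a $\ZZ/2\ZZ$-torsor, and $X_{b,c}$ is smooth and projective over $R$. Its geometric fibers have numerically trivial canonical class and $\chi(\cO)=1$, so they are Enriques surfaces.
\end{proof}

\begin{remark}\label{rem: Kummer}
Over the fraction field of $R$, consider the elliptic curve
\begin{equation}\label{eq: E}
E\colon\quad y^2=4t^3+bt^2+4ct
\end{equation}
with its $2$-torsion point $T=(0,0)$. Since $y^2=t^2(4s+b)$, the substitution $2w-b=y_1y_2/(t_1t_2)$ identifies the generic fiber of $Y_{b,c}$ with the Kummer surface of $E\times E$. The involution $\iota$ is Lieberman's involution, induced by $(P_1,P_2)\mapsto(P_1+T,-P_2+T)$. Condition \eqref{eq: units} does not imply that $E$ has good reduction above $2$, because $b$ need not be a square modulo $4$.
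\end{remark}

The construction depends on $(b,c)$ essentially only through the unit $h=b^2/c-64$. This allows us to globalize it:

\begin{corollary}\label{cor: units}
Let $F$ be a number field. Assume that there is a unit $h\in\cO_F^\times$ such that $(h+64)$ is the square of an ideal. Then, there is a smooth projective family $Y$ of K3 surfaces over $\cO_F$ with a free involution $\iota$, and $Y/\iota$ is a smooth projective family of Enriques surfaces.
\end{corollary}

\begin{proof}
Write $(h+64)=\mathfrak{b}^2$ and note that $\mathfrak{b}\neq0$. Cover $\Spec\cO_F$ by affine open subsets on which $\mathfrak{b}$ has a generator $b$, and put $c=b^2/(h+64)$. Then, $c$ and $b^2-64c=ch$ are units, so Theorem \ref{thm: construction} applies.

Another generator replaces $(b,c)$ by $(\lambda b,\lambda^2c)$ for a unit $\lambda$. Multiplying the coordinates $s_i$, $t_i$ and $w$ by $\lambda$ identifies the schemes $Q$, $W$, $C$ for the two choices and respects the four sections and the involutions. These identifications satisfy the cocycle condition, so all our schemes glue. The glued $Q$ is a product of two $\PP^1$-bundles over $\cO_F$, and $Y$ is obtained from it by finite covers and blow-ups. Hence, $Y$ is projective.
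\end{proof}

\section{Proof of Theorem \ref{thm: main}}
Two further ingredients are needed. The first produces units as in Corollary \ref{cor: units} from the theory of complex multiplication, for which we refer to \cite[Chapter II]{Sil94}. The second passes from free involutions to free actions of $2$-groups.

\begin{proposition}\label{prop: CM}
Let $K$ be an imaginary quadratic field in which $2$ splits, and let $H$ be its Hilbert class field. Then, there is a unit $h\in\cO_H^\times$ such that $(h+64)$ is the square of an ideal.
\end{proposition}

\begin{proof}
Choose an elliptic curve $E$ over $H$ with ${\rm End}_H(E)\cong\cO_K$. It has potentially good reduction everywhere. Write $(2)=\mathfrak{p}\mathfrak{p}'$ in $\cO_K$. Then, $E[2]=E[\mathfrak{p}]\oplus E[\mathfrak{p}']$, and both summands are Galois invariant of order $2$. So, all points of $E[2]$ are defined over $H$. Let $T$ be the point of $E[2]$ that lies in neither summand. It generates $E[2]$ as an $\cO_K$-module.

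Write $E$ in the form \eqref{eq: E} with $b,c\in H$ and $T=(0,0)$, and put $h=b^2/c-64$. Over any extension of $H$, such an equation is unique up to $(b,c)\mapsto(\lambda b,\lambda^2c)$, so $h$ depends only on $(E,T)$.

We claim that $h$ is a unit. Pass to a finite extension over which $E$ has everywhere good reduction, and let $v$ be a finite place. First, we show that $T$ does not reduce to the origin at $v$. This is clear if $v\nmid2$. If $v\mid2$, then $\cO_K$ acts on the Lie algebra of the reduction through a homomorphism to a field of characteristic $2$, say with kernel $\mathfrak{p}$. Any $\alpha\in\mathfrak{p}'\setminus\mathfrak{p}$ then acts as an \'etale isogeny, so reduction is injective on $E[\alpha]\supseteq E[\mathfrak{p}']$. Thus, the kernel of reduction on $E[2]$ is a proper $\cO_K$-submodule and cannot contain $T$.

Consequently, $T$ has $v$-integral coordinates in a minimal Weierstrass equation at $v$. After moving it to $(0,0)$, this equation reads
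$$
y^2+a_1xy=x^3+a_2x^2+a_4x .
$$
Completing the square gives an equation \eqref{eq: E} with coefficients $b_v=a_1^2+4a_2$ and $c_v=a_4$. The discriminant $c_v^2(b_v^2-64c_v)$ is a unit at $v$, hence so is $h=(b_v^2-64c_v)/c_v$. This proves the claim.

Since $E[2]$ is defined over $H$, the discriminant $b^2-64c$ of $4t^2+bt+4c$ is a square in $H$. Therefore,
$$
h(h+64)=(b^2-64c)\,b^2/c^2
$$
is a square in $H$. As $h$ is a unit, the ideal $(h+64)$ is a square.
\end{proof}

\begin{lemma}\label{lem: groups}
Let $V$ be a smooth projective $R$-scheme with connected and simply connected geometric fibers, and assume that $V$ has a free involution $\iota$. Then, for every finite $2$-group $G$, there is a smooth projective $R$-scheme whose geometric fibers are connected with \'etale fundamental group $G$.
\end{lemma}

\begin{proof}
For an element $g\in G$ of order $2$, let $V_g$ be the scheme of maps $f\colon G\to V$ with $f(gx)=\iota(f(x))$ for all $x\in G$. It is a product of $|G|/2$ copies of $V$, and $G$ acts on it by $(\gamma f)(x)=f(x\gamma)$. If a geometric point $f$ were fixed by $g$, then $f(1)=f(g)=\iota(f(1))$, which is impossible.

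Every non-trivial element of $G$ has a power of order $2$, so $G$ acts freely on the product $P$ of all the $V_g$. Hence, $P\to P/G$ is a $G$-torsor and $P/G$ is smooth and projective over $R$. The geometric fibers of $P$ are products of simply connected projective varieties, so they are simply connected by \cite[Expos\'e X, Corollaire 1.7]{SGA1}. Thus, $P/G$ has the desired properties.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: main}]
In Case (1), we have $(7)=\mathfrak{a}^2$ for an ideal $\mathfrak{a}\subseteq\cO_F$. Take $h=-1$. Then,
$$
(h+64)=(63)=(3\mathfrak{a})^2,
$$
and Corollary \ref{cor: units} gives the families of K3 and Enriques surfaces. K3 surfaces are simply connected in every characteristic, so Lemma \ref{lem: groups} applies.

In Case (2), let $K\subseteq F$ be an imaginary quadratic field in which $2$ splits, let $H$ be its Hilbert class field, and let $F'=FH$. By Proposition \ref{prop: CM} and Corollary \ref{cor: units}, there is a smooth projective family $Y$ of K3 surfaces over $\cO_{F'}$ with a free involution. Since $H/K$ is unramified, $\cO_{F'}$ is finite \'etale over $\cO_F$. Consider the Weil restriction
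$$
V=\Res_{\cO_{F'}/\cO_F}Y
$$
(see \cite[Section 7.6]{BLR90}). After a finite \'etale extension of $\cO_F$, it becomes the product of the conjugates of $Y$. Hence, $V$ is smooth and projective, its geometric fibers are products of K3 surfaces, and the induced involution is free. Now, Lemma \ref{lem: groups} applies again.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop: sharp}]
The field $\QQ(\sqrt{-7})$ has the required property by Theorem \ref{thm: main}. If $|d_F|<7$, then $F$ is one of the four fields of Theorem \ref{thm: Abrashkin} by Minkowski's bound. Let $X$ be a smooth proper family of surfaces over $\cO_F$ and let $X'\to X$ be a finite \'etale cover. By Theorem \ref{thm: Abrashkin}, the surface $X_{\overline F}$ and all connected components of $X'_{\overline F}$ have $\chi(\cO)=1$. Since $\chi(\cO)$ is multiplicative in \'etale covers, each component maps isomorphically to $X_{\overline F}$.

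Let $X'\to\Spec R'\to\Spec\cO_F$ be the Stein factorization. Then, $R'$ is finite \'etale over $\cO_F$, and the finite \'etale morphism $X'\to X_{R'}$ has degree $1$. So, $X'$ is pulled back from $\Spec\cO_F$.
\end{proof}

\section{Examples}\label{sec: examples}
We conclude by writing down the surface of Corollary \ref{cor: main}, determining the fields over which it has everywhere good reduction, and listing some other units.

\begin{example}\label{ex: 7}
Let $\theta=\sqrt{-7}$ and $R=\ZZ[\frac{1+\theta}{2}]$. For $b=3\theta$ and $c=-1$, we have
$$
b^2-64c=-63+64=1,
$$
so \eqref{eq: units} holds. The family $Y_{b,c}$ is a smooth projective model of
$$
w^2-3\theta w=3\theta\Big(t_1-\frac1{t_1}+t_2-\frac1{t_2}\Big)+4\Big(t_1-\frac1{t_1}\Big)\Big(t_2-\frac1{t_2}\Big),
$$
and the free involution is
$$
\iota\colon(t_1,t_2,w)\mapsto\Big(-\frac1{t_1},-\frac1{t_2},3\theta-w\Big).
$$
The curve $E$ of Remark \ref{rem: Kummer} has $j$-invariant $-3375$, so it has complex multiplication by $R$. By \cite{Abr88}, none of its twists has everywhere good reduction over $\QQ(\sqrt{-7})$. In particular, $Y_{b,c}$ is not the Kummer family of an Abelian scheme over $R$.
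\end{example}

\begin{example}\label{ex: Q}
The surface of Example \ref{ex: 7} descends to $\QQ$. Indeed, for $(b,c)=(21,7)$, we have $b^2-64c=-7$ and $h=-1$. So, $X=X_{21,7}$ is a smooth projective family of Enriques surfaces over $\ZZ[\frac17]$. We claim that, for a number field $F$, the surface $X_F$ has everywhere good reduction if and only if Condition (1) of Theorem \ref{thm: main} holds.

If the condition holds, then $X_F$ is the generic fiber of the family given by Corollary \ref{cor: units} for $h=-1$, because any two pairs $(b,c)$ with $b^2/c=63$ differ by a rescaling over $F$.

For the converse, consider the exceptional curve of $S_{\overline\QQ}$ over $(o,\infty)$. Its preimage in $Y_{21,7}\otimes\overline{\QQ}$ consists of four disjoint smooth rational curves, indexed by
$$
\varphi^{-1}(o)\times\varphi^{-1}(\infty)=\{t_+,t_-\}\times\{0,\infty\},\qquad t_\pm=\frac{-21\pm\sqrt{-7}}{8}.
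$$
The involution $\iota$ changes both indices. Hence, the curves indexed by $(t_+,0)$ and $(t_-,0)$ map to two disjoint $(-2)$-curves on $X_{\overline\QQ}$, and these are conjugate over $\QQ(\sqrt{-7})$. If a prime of $F$ above $7$ has odd ramification index, then it ramifies in $F(\sqrt{-7})$, so its inertia group exchanges the two curves. Their classes in $H^2_{\text{\'et}}(X_{\overline\QQ},\QQ_2(1))$ are distinct, so $X_F$ has bad reduction at this prime by smooth and proper base change.
\end{example}

\begin{example}\label{ex: units}
The hypothesis of Corollary \ref{cor: units} holds for the three quadratic fields of \cite{Sch25}. One can take $h=-1$ for $\QQ(\sqrt7)$ and $h=1$ for $\QQ(\sqrt{65})$. For $\QQ(\sqrt{41})$, one can take $h=-32+5\sqrt{41}$, in which case $h+64$ is a unit.

For an instance of Proposition \ref{prop: CM} with $H\neq K$, let $K=\QQ(\sqrt{-15})$, so that $H=\QQ(\sqrt{-3},\sqrt5)$. With $\varepsilon=\frac{1+\sqrt5}{2}$, the unit $h=-\varepsilon^8=-13-21\varepsilon$ satisfies
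$$
h+64=3(4-\varepsilon)^2,
$$
and this element generates the square of the ideal $\big(\sqrt{-3}\,(4-\varepsilon)\big)$.
\end{example}

\begin{thebibliography}{BMP26}

\bibitem[Abr88]{Abr88}
V.~A.~Abrashkin, \emph{Galois moduli of period $p$ group schemes over a ring of Witt vectors}, Math. USSR-Izv. \textbf{31} (1988), 1--46.

\bibitem[Abr90]{Abr90}
V.~A.~Abrashkin, \emph{Modular representations of the Galois group of a local field, and a generalization of the Shafarevich conjecture}, Math. USSR-Izv. \textbf{35} (1990), 469--518.

\bibitem[Art66]{Art66}
M.~Artin, \emph{On isolated rational singularities of surfaces}, Amer. J. Math. \textbf{88} (1966), 129--136.

\bibitem[BB13]{BB13}
H.~Baaziz and J.~Boxall, \emph{Genus two curves with everywhere twisted good reduction}, Rocky Mountain J. Math. \textbf{43} (2013), no.~1.

\bibitem[BMP26]{BMP26}
F.~Bernasconi, G.~Martin and Zs.~Patakfalvi, \emph{On surfaces with smooth projective models over $\ZZ$}, arXiv:2601.13277.

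\bibitem[BM76]{BM76}
E.~Bombieri and D.~Mumford, \emph{Enriques' classification of surfaces in char.~$p$, III}, Invent. Math. \textbf{35} (1976), 197--232.

\bibitem[BM77]{BM77}
E.~Bombieri and D.~Mumford, \emph{Enriques' classification of surfaces in char.~$p$, II}, Complex analysis and algebraic geometry, Iwanami Shoten, 1977, 23--42.

\bibitem[BLR90]{BLR90}
S.~Bosch, W.~L\"utkebohmert and M.~Raynaud, \emph{N\'eron models}, Springer, 1990.

\bibitem[Com90]{Com90}
S.~Comalada, \emph{Elliptic curves with trivial conductor over quadratic fields}, Pacific J. Math. \textbf{144} (1990), 237--258.

\bibitem[Fon85]{Fon85}
J.-M.~Fontaine, \emph{Il n'y a pas de vari\'et\'e ab\'elienne sur $\ZZ$}, Invent. Math. \textbf{81} (1985), 515--538.

\bibitem[Fon93]{Fon93}
J.-M.~Fontaine, \emph{Sch\'emas propres et lisses sur $\ZZ$}, Proceedings of the Indo-French Conference on Geometry (Bombay, 1989), Hindustan Book Agency, 1993, 43--56.

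\bibitem[GH24]{GH24}
A.~Gonzalez-Hernandez, \emph{Explicit desingularisation of Kummer surfaces in characteristic two via specialisation}, arXiv:2409.04532.

\bibitem[SGA1]{SGA1}
A.~Grothendieck, \emph{Rev\^etements \'etales et groupe fondamental}, Lecture Notes in Math. \textbf{224}, Springer, 1971.

\bibitem[LS23]{LS23}
C.~D.~Lazda and A.~N.~Skorobogatov, \emph{Reduction of Kummer surfaces modulo $2$ in the non-supersingular case}, \'Epijournal G\'eom. Alg\'ebrique \textbf{7} (2023), Article 10.

\bibitem[Maz86]{Maz86}
B.~Mazur, \emph{Arithmetic on curves}, Bull. Amer. Math. Soc. \textbf{14} (1986), 207--259.

\bibitem[Sch23]{Sch23}
S.~Schr\"oer, \emph{There is no Enriques surface over the integers}, Ann. of Math. \textbf{197} (2023), 1--63.

\bibitem[Sch25]{Sch25}
S.~Schr\"oer, \emph{K3 surfaces over small number fields and Kummer constructions in families}, arXiv:2506.14732.

\bibitem[Sch\"u19]{Schu19}
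M.~Sch\"utt, \emph{$\QQ_\ell$-cohomology projective planes and Enriques surfaces in characteristic two}, \'Epijournal G\'eom. Alg\'ebrique \textbf{3} (2019).

\bibitem[Set81]{Set81}
B.~Setzer, \emph{Elliptic curves with good reduction everywhere over quadratic fields and having rational $j$-invariant}, Illinois J. Math. \textbf{25} (1981), 233--245.

\bibitem[Sil94]{Sil94}
J.~H.~Silverman, \emph{Advanced topics in the arithmetic of elliptic curves}, Graduate Texts in Math. \textbf{151}, Springer, 1994.

\end{thebibliography}

\end{document}
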